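# The two-color Rado number for $a_1x_1+\cdots+a_mx_m+c=x_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a_1,\ldots,a_m$ $(m\ge2)$ be positive integers with minimum $a$ and sum $v$, and let $c\in\mathbb Z$. We decide exactly when the 2-color Rado number for $a_1x_1+\cdots+a_mx_m+c=x_0$ is finite. When it is finite, we show that it equals $av^2+v-a+(av+a+1)c$ for every $c\ge1-a$, and we evaluate it for all but finitely many of the remaining $c$. The case $c=0$ is a theorem of Guo and Sun. The formula can fail at $c=-a$, and computing the Rado number for unrestricted $c$ is NP-hard.

*Mathematics Subject Classification.* Primary 05D10; Secondary 11B75, 11D04.

## 1. Introduction

For real $s,t$ write $[s,t]=\{x\in\mathbb Z:s\le x\le t\}$. A *2-coloring* of $S\subseteq\mathbb Z$ is a map $\Delta:S\to\{0,1\}$, and a solution of an equation is *monochromatic* if its entries lie in $S$ and share one color. Throughout, $m\ge2$, the integers $a_1\le\cdots\le a_m$ are positive, and
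$$a=a_1,\quad v=\sum_{i=1}^ma_i,\quad b=v-a,\quad K=av+a+1,\quad R_0=K(v-1)+1=av^2+v-a.$$
For $c\in\mathbb Z$, the *2-color Rado number* $R(a_1,\ldots,a_m;c)$ is the least $n\ge1$ such that every 2-coloring of $[1,n]$ admits a monochromatic solution to
$$a_1x_1+\cdots+a_mx_m+c=x_0.\tag{1.1}$$
It is $\infty$ if there is no such $n$.

For $c=0$, finiteness follows from Rado's 1933 work [R], which extended a theorem of Schur [S]. Exact values for special coefficients were found by Beutelspacher and Brestovansky [BB], Funar [F], Abbott [A], and Jones and Schaal [JS]. In 2005 Hopkins and Schaal [HS] conjectured the general value, and Guo and Sun [GS] proved their conjecture.

**Theorem 1.0** (Guo and Sun). *We have $R(a_1,\ldots,a_m;0)=R_0$.*

Less is known for $c\ne0$. Burr and Loo [BL] showed that $R(1,1;c)=4c+5$ for $c\ge0$. The coefficients $(1,\ldots,1)$ were treated by Schaal [Sc] and by Kosek and Schaal [KS]. For the coefficients $(1,\ldots,1,a_m)$, Dwivedi and Tripathi [DT1, DT2] obtained exact values in some cases and bounds in others. When $v-1$ divides $c$, Thanatipanonda [T] derived upper bounds from the homogeneous equation by an affine substitution, and conjectured that they are exact.

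In 2025 Arora, Dwivedi and Tripathi [ADT] considered coefficients whose subset sums cover $[0,v]$. For such coefficients and even $cv$, they proved formula (1.2) below for $c>1-v$ and formula (1.3) for $c<-v(v-1)$. All these exact evaluations require either $a=1$ or $(v-1)\mid c$.

Here we treat arbitrary coefficients. Call an integer $c$ *exceptional* if one of the following holds:

- **(E1)** $v$ and $c$ are both odd;
- **(E2)** some power of $2$ divides $v-1$ and all but one of $a_1,\ldots,a_m$, but does not divide $c$.

For example, the constant in $x+4y+2=z$ is exceptional by (E2). For given coefficients, whether $c$ is exceptional depends only on $\gcd(c,v-1)$, and $0$ is never exceptional.

**Theorem 1.1.** *The number $R(a_1,\ldots,a_m;c)$ is finite if and only if $c$ is not exceptional. If $c$ is not exceptional, then*
$$R(a_1,\ldots,a_m;c)=R_0+Kc\qquad\text{for all }c\ge1-a,\tag{1.2}$$
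$$R(a_1,\ldots,a_m;c)=\Big\lfloor\frac{K|c|}{R_0}\Big\rfloor+1\qquad\text{for all }c\le-2(v-1)R_0.\tag{1.3}$$

For each choice of coefficients, this gives the Rado number for every $c\ge0$ and for all but finitely many $c<0$. The proof does not use Theorem 1.0.

We do not determine all the remaining values. The next theorem shows that they behave differently. With $e=c+v-1$, the formula in (1.2) reads $R=Ke+1$.

**Theorem 1.2.** *Suppose that $c$ is not exceptional and that $e=c+v-1\ge1$.*

(i) *Let $a=1$. Then $R(a_1,\ldots,a_m;c)=Ke+1$ if and only if either $e\ge\max\{2,a_2\}$, or*
$$ve\le a_1x_1+\cdots+a_mx_m<(v+1)e\quad\text{for some }x_1,\ldots,x_m\in[0,e-1]\cup\{2e\}.\tag{1.4}$$

(ii) *Let $m=2$, $a=1$ and $c\le-1$. Let $\mu$ be the least integer such that $\mu\ge b$ and $\lfloor\mu/e\rfloor$ is odd. Then*
$$R(1,b;c)=\begin{cases}(b+2)e+\mu+1&\text{if }e\ge2,\\ 2b+2&\text{if }e=1.\end{cases}$$

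(iii) *Let $m=2$, let $a\ge3$ be odd, and suppose that $b\equiv-1\pmod{2a}$ and $a\mid c$. Then $R(a,b;c)>(a-1)b^2+(b+1)e$. In particular, $R(a,b;c)>Ke+1$ if $c=-3a$.*

The values in (ii) exceed $Ke+1=(b+3)e+1$. Taking $c=-1$ and $b\ge3$ odd, we see that the condition $c\ge1-a$ in (1.2) cannot be replaced by $c\ge-a$. Part (i) rules out an efficiently computable formula covering all coefficients and all $c$, unless $\mathrm P=\mathrm{NP}$.

**Corollary 1.1.** *Given $a_1=1,a_2,\ldots,a_m$ in binary, with $m$ part of the input, it is NP-complete to decide whether $R(a_1,\ldots,a_m;2-v)=v+3$.*

For $e\in\mathbb Z$, call a 2-coloring *$e$-good* (or just *good*) if it admits no monochromatic solution to
$$a_1x_1+\cdots+a_mx_m+e=x_0.\tag{1.5}$$
Section 2 derives Theorem 1.1 from the following statement.

**Theorem 1.3.** *Let $e\ge b$. If $[0,Ke]$ has an $e$-good coloring, then $\mathbb Z$ has a periodic $e$-good coloring.*

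We prove Theorem 1.3 for $a\ge2$ in Section 3 and for $a=1$ in Section 4. Section 5 contains the proofs of Theorem 1.2 and Corollary 1.1.

## 2. Reduction of Theorem 1.1 to Theorem 1.3

When (1.5) holds, we say that $(x_1,\ldots,x_m)$ *produces* $x_0$. If $e\ge1$ and all $x_i\ge0$, then $x_0$ is the largest entry, so the solution lies in $[0,n]$ as soon as $x_0\le n$. In a good coloring, a tuple of color $0$ and a tuple of color $1$ cannot produce the same element of the colored set.

We begin with the usual three-interval coloring (cf. [HS, ADT]).

**Lemma 2.1.** *If $e\ge1$, then $[0,Ke-1]$ has an $e$-good coloring.*

*Proof.* Give color $1$ to $[e,(v+1)e-1]$ and color $0$ to the rest. A tuple of color $1$ produces at least $(v+1)e$. A tuple from $[0,e-1]$ produces an element of $[e,(v+1)e-1]$. Any other tuple of color $0$ produces at least $a(v+1)e+e=Ke$. ∎

**Lemma 2.2.** *Let $g$ be a 2-coloring of $\mathbb Z$ with period $p\ge1$.*

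(i) *If one color class is closed under adding $t$, then $t$ is a period of $g$.*

(ii) *If $e\ge1$ and $g$ is $e$-good on $[0,v(p-1)+e]$, then $g$ is $e$-good on $\mathbb Z$.*

(iii) *If $a_2,\ldots,a_m$ are periods of $g$ and $g(ax+e)\ne g(x)$ for all $x$, then $g$ is $e$-good.*

*Proof.* In (i), the class is also closed under adding $(p-1)t\equiv-t\pmod p$. For (ii), reduce $x_1,\ldots,x_m$ into $[0,p-1]$; this changes no color, including that of $x_0$. In (iii), every solution satisfies $g(x_0)=g(ax_1+e)\ne g(x_1)$. ∎

**Lemma 2.3.** *The set $\mathbb Z$ has a periodic $e$-good coloring if and only if $e$ is exceptional.*

*Proof.* For $e=0$ both statements are false, because of the zero solution. Let $e\ne0$, and let $q$ be the least power of $2$ not dividing $e$. Then $e\equiv q/2\pmod q$.

Under (E1), coloring by parity is good. Under (E2), there is an index $j$ such that every solution satisfies $x_0\equiv x_j+q/2\pmod q$. Hence coloring $x$ by the parity of $\lfloor2x/q\rfloor$ is good.

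Conversely, let $g$ be periodic and good. Split the coefficients into two nonempty groups with sums $A$ and $B$. Then $Ax+By+e=z$ has no monochromatic solution.

**Claim 2.1.** Modulo $q$, one of $A,B$ is $0$ and the other is $1$.

Suppose that neither $A$ nor $B$ is a period of $g$. By Lemma 2.2(i) there are $x,y$ with
$$g(x+B)=g(y)=0,\qquad g(x)=g(y+A)=1.$$
This is impossible, since $A(x+B)+By=Ax+B(y+A)$. So we may assume that $B$ is a period. Put $\phi(x)=Ax+e$. Then $g(\phi(x))=g(Ax+Bx+e)\ne g(x)$ for all $x$. Hence no odd iterate of $\phi$ has a fixed point modulo $B$.

Assume that $q\nmid\gcd(A-1,B)$, and let $\ell^s$ be a prime power exactly dividing $B$.

- If $\ell=2$, then $\gcd(A-1,2^s)$ divides $e$, so $\phi$ has a fixed point modulo $2^s$.
- If $\ell$ is odd and $\ell\nmid A-1$, then $\phi$ has a fixed point modulo $\ell^s$.
- If $\ell$ is odd and $\ell\mid A-1$, then $\phi$ lies in the group of maps $x\mapsto\alpha x+\beta$ modulo $\ell^s$ with $\alpha\equiv1\pmod\ell$. This group has odd order, so an odd iterate of $\phi$ is the identity modulo $\ell^s$.

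By the Chinese remainder theorem, an odd iterate of $\phi$ has a fixed point modulo $B$. This contradiction proves Claim 2.1.

It follows that $v\equiv1\pmod q$, and that every subset sum of the coefficients is $0$ or $1$ modulo $q$. If $q=2$, then (E1) holds. If $q\ge4$, then no two coefficients can both be $1$ modulo $q$, so (E2) holds. ∎

*Proof of Theorem 1.1.* If $c$ is exceptional, then the Rado number is infinite by Lemma 2.3. Suppose that $c$ is not exceptional. Then no $e\equiv\pm c\pmod{v-1}$ is exceptional, so Theorem 1.3 and Lemma 2.3 give:
$$\text{if }e\ge b\text{ and }e\equiv\pm c\pmod{v-1},\text{ then }[0,Ke]\text{ has no }e\text{-good coloring.}\tag{2.1}$$

The translation $x\mapsto x-t$ turns (1.1) into (1.5) with $e=c+t(v-1)$. For large $t$ we have $e\ge b$, and (2.1) gives $R(a_1,\ldots,a_m;c)\le t+Ke<\infty$. If $c\ge1-a$, we may take $t=1$. Lemma 2.1 then shows that the Rado number is exactly $K(c+v-1)+1=R_0+Kc$.

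Now let $c\le-2(v-1)R_0$. As in [T], we reverse the interval. The map $x\mapsto n-x$ takes $[1,n]$ onto $[0,n-1]$ and turns (1.1) into (1.5) with constant $e_n=|c|-(v-1)n$. The inequality $n\le Ke_n$ is equivalent to $n\le K|c|/R_0$. For such $n\ge1$, Lemma 2.1 supplies a good coloring. For $n=\lfloor K|c|/R_0\rfloor+1$ we have $n-1\ge Ke_n$ and
$$e_n\ge|c|-(v-1)\Big(\frac{K|c|}{R_0}+1\Big)=\frac{|c|}{R_0}-(v-1)\ge v-1\ge b.$$
By (2.1) there is then no good coloring. This proves (1.3). ∎

## 3. Proof of Theorem 1.3 with $a\ge2$

Let $e\ge b\ge a\ge2$, and let $\Delta$ be a good coloring of $[0,Ke]$. We may assume that $\Delta(0)=0$. Then $\Delta(e)=1$ and $\Delta((v+1)e)=0$.

We abbreviate the tuple $(x,y,\ldots,y)$ to $(x,y)$. It produces an element of $[0,Ke]$ whenever $x,y\ge0$ and
$$ax+by\le N:=a(v+1)e.$$
Both $((v+1)e,0)$ and $((a+1)e,ae)$ produce $Ke$, and the first has color $0$. Therefore
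$$\Delta(ae)=0\quad\text{or}\quad\Delta((a+1)e)=0.\tag{3.1}$$

Put
$$d=\gcd(a,b),\quad a'=\frac ad,\quad b'=\frac bd,\quad X=(a+1)e+\frac{be}2,\quad Y=ae+a^2,$$
and note that $X,Y\le Ke$. Let $r$ be the least nonnegative residue of $e$ modulo $b$. Since $e\ge b+r$, we have $r<e/2$.

We say that there is a *$t$-rise at $u$* if $\Delta(u)=0$ and $\Delta(u+t)=1$, and a *$t$-fall at $u$* if $\Delta(u)=1$ and $\Delta(u+t)=0$. It lies *inside* an interval if both $u$ and $u+t$ do. Our first claim uses the exchange identity behind [GS, Lemma 2.1].

**Claim 3.1.** An $a'$-rise (respectively fall) at some $y\le e$ excludes every $b'$-fall (respectively rise) inside $[0,X]$. A $b'$-rise (respectively fall) at some $x\le e$ excludes every $a'$-fall (respectively rise) inside $[0,Y]$.

Suppose that there is an $a'$-rise at $y$ and a $b'$-fall at $x$, or an $a'$-fall at $y$ and a $b'$-rise at $x$. Then $(x+b',y)$ and $(x,y+a')$ are monochromatic of opposite colors, so
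$$a(x+b')+by=ax+b(y+a')>N.\tag{3.2}$$
But $aX+be\le N$ because $a\ge2$, and $ae+bY\le N$ because $b\le e$. This proves Claim 3.1.

**Claim 3.2.** At some point of $[0,e]$ there is an $a'$-rise or a $b'$-fall. At some point of $[0,e]$ there is an $a'$-fall or a $b'$-rise.

We use a cycle familiar from proofs of the periodicity theorem of Fine and Wilf [FW]. Choose $u\in[0,e-1]$ with $\Delta(u)\ne\Delta(u+1)$, and set
$$s=\max\{0,u+2-a'-b'\},\qquad J=[s,s+a'+b'-1].$$
Then $u,u+1\in J$ and $s+b'-1\le e$. Send $w\in J$ to $w+a'$ if $w<s+b'$, and to $w-b'$ otherwise. This is addition of $a'$ modulo $a'+b'$, so it permutes $J$ in a single cycle. Some step of the cycle goes from color $0$ to color $1$, and some step goes from color $1$ to color $0$. The smaller end of every step is at most $s+b'-1$. This proves Claim 3.2.

By the two claims, one of the following four cases occurs.

*Case 3.1.* There is no $a'$-fall inside $[0,Y]$ and no $b'$-fall inside $[0,X]$.

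Choose $j\in[0,a'-1]$ with $jb'\equiv(a-1)e\pmod{a'}$. Since $jb'\le(a-1)e$, we have $ae=e+ia'+jb'$ with $i\ge0$. As $\Delta(e)=1$ and $ae\le\min\{X,Y\}$, it follows that $\Delta(ae)=1$.

Next, $e+ar\le e+ae/2\le Y$, so steps of length $a'$ from $e$ give $\Delta(e+ar)=1$. Since $b'\mid a(e-r)$ and $(a+1)e\le X$, steps of length $b'$ then give $\Delta((a+1)e)=1$. This contradicts (3.1).

*Case 3.2.* There is no $a'$-rise inside $[0,Y]$ and no $b'$-rise inside $[0,X]$.

Steps of length $b'$ from $0$ give $\Delta(b)=0$. Choose $i\in[0,b'-1]$ with $ia'\equiv ab+e\pmod{b'}$. As $ia'<ab\le Y$, we have $\Delta(ia')=0$. As $ia'<ab+e\le X$, we then have $\Delta(ab+e)=0$. But $(b,0)$ produces $ab+e$, a contradiction.

*Case 3.3.* $\Delta$ has period $a'$ on $[0,Y]$.

We have
$$v(a'-1)+e\le a(a-1)+b(a-1)+e\le Y.$$
By Lemma 2.2(ii), the $a'$-periodic extension of $\Delta|_{[0,Y]}$ to $\mathbb Z$ is good.

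*Case 3.4.* $\Delta$ has period $b'$ on $[0,X]$.

Let $g$ be the $b'$-periodic extension of $\Delta|_{[0,X]}$ to $\mathbb Z$. We show that $g$ is good. If $d\ge2$, then $v(b'-1)+e\le ve/2+e\le X$, and Lemma 2.2(ii) applies.

Assume that $d=1$. Whenever $x\in\mathbb Z$ and $x_2,\ldots,x_m\in[0,e/2]$ have the same color under $g$, we have
$$g(ax+a_2x_2+\cdots+a_mx_m+e)\ne g(x).\tag{3.3}$$
Indeed, we may take $x\in[0,b-1]$, and then the number produced is at most $X$.

Now $g(0)=0$ and $g(r)=g(e)=1$; in particular $r\ge1$. Taking $x_2=\cdots=x_m\in\{0,r\}$ in (3.3), we get
$$g(ax+e)\ne g(x)\quad\text{for all }x\in\mathbb Z.\tag{3.4}$$
If $m=2$, then $g$ is good by Lemma 2.2(iii).

Let $m\ge3$. Then $b\ge2a$, and $d=1$ forces $b\ge2a+1$. Hence $e\ge b+r\ge2a+2$. By (3.4), the permutation $x\mapsto ax+e$ of $\mathbb Z/b\mathbb Z$ interchanges the two color classes. So $b$ is even and $a$ is odd.

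Suppose first that $g(y)=g(y+1)$ for some $y\in[0,a]$. Then $y+1\le e/2$. Fix $i\in[2,m]$, and apply (3.3) with $x_i=y+1$ and $x_j=y$ for the other $j\ge2$. This gives $g(ax+e+a_i)\ne g(y)$ whenever $g(x)=g(y)$. As $x$ runs through the class of color $g(y)$, the number $ax+e$ runs through the other class modulo $b$. That other class is therefore closed under adding $a_i$. By Lemma 2.2(i) each of $a_2,\ldots,a_m$ is a period, and $g$ is good by Lemma 2.2(iii).

Otherwise the colors alternate on $[0,a+1]$. As $a$ is odd, there is an $a$-rise at $0$ and an $a$-fall at $1$. Since $a((v+1)e-b)+b\le N$, (3.2) shows that $\Delta$ has period $b$ on $[0,(v+1)e-b]$. Thus $\Delta=g$ on this interval. Finally, $v(b-1)+e\le(v+1)e-b$, so $g$ is good by Lemma 2.2(ii). ∎

## 4. Proof of Theorem 1.3 with $a=1$

Now $K=v+2=b+3$. Let $h(x)\in\{0,1\}$ be the parity of $\lfloor x/e\rfloor$. The following lemma holds for every $e\ge1$, and it will also be used in Section 5.

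**Lemma 4.1.** *Let $a=1$, $e\ge1$ and $n\ge Ke$, and suppose that $\mathbb Z$ has no periodic $e$-good coloring. If $\Delta$ is an $e$-good coloring of $[0,n]$ with $\Delta(0)=0$, then $\Delta=h$ on $[0,n-ve]$.*

*Proof.* Let $k$ be the least integer of color $1$. Since $\Delta(e)=1$, we have $1\le k\le e$. Put
$$W=n-bk-e\ge2e+b(e-k).$$
We again write $(x,y)$ for $(x,y,\ldots,y)$.

**Claim 4.1.** $\Delta(x+e)\ne\Delta(x)$ for all $x\in[0,W-e]$.

Since $(x,0)$ produces $x+e$, no two elements of $[0,n]$ at distance $e$ both have color $0$. Suppose that $\Delta(x)=\Delta(x+e)=1$ with $x\le W-e$. Then $(x,k)$ and $(x+e,k)$ produce two elements of $[0,n]$ at distance $e$, both of color $0$. This contradiction proves Claim 4.1.

Hence $\Delta$ agrees on $[0,W]$ with a coloring $g$ of $\mathbb Z$ satisfying $g(x+e)=1-g(x)$ for all $x$. If $k=e$, then $g=h$ and $W=n-ve$, as required. So assume that $k<e$, whence $W\ge2e+b$. We shall show that $g$ is good, contrary to the hypothesis.

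**Claim 4.2.** If $x\in[0,W]$ and $\Delta(x)=1$, then $\Delta(x+b)=1$. Moreover, $b$ is a period of $g$.

The tuples $(x,k)$ and $(x+b,k-1)$ produce the same element of $[0,n]$, and $\Delta(k-1)=0$. This gives the first assertion. Applying it for $x\in[0,2e-1]$, we see that the class $g^{-1}(1)$ is closed under adding $b$. The second assertion follows from Lemma 2.2(i).

**Claim 4.3.** There is $y\in[0,e-1]$ such that $g(y)=g(y+1)$ and $\Delta=g$ on $[0,by+b+2e]$.

If $k\ge2$, take $y=0$. Let $k=1$. If $g(y)\ne g(y+1)$ for all $y\in[0,e-1]$, then $g$ is the parity coloring, $e$ is odd and $b$ is even. In that case $g$ is good, which is excluded. So $g(y)=g(y+1)$ for some $y\in[0,e-1]$.

As $by+b+2e\le W+b$, it suffices to check that $\Delta(z)=g(z)$ for $W<z\le W+b$. If $g(z)=1$, then $\Delta(z-b)=1$, and Claim 4.2 gives $\Delta(z)=1$. If $g(z)=0$, then $z-b-e\in[0,W]$ has color $1$. Since $(z-b-e,1)$ produces $z$, we get $\Delta(z)=0$. This proves Claim 4.3.

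The number $p=\gcd(b,2e)$ is a period of $g$, and $p\le e+b/2$. Fix $i\in[2,m]$ and put $s=\min\{a_i,b-a_i\}\le b/2$. Then $s=\sum_{j\in I}a_j$ for some possibly empty $I\subseteq[2,m]$.

Take any $x\in[0,p-1]$ with $g(x)=g(y)$. Set $x_1=x$, set $x_j=y+1$ for $j\in I$, and set $x_j=y$ for the other $j\ge2$. This monochromatic tuple produces
$$x_0=x+by+s+e\le by+b+2e.$$
By Claim 4.3 we have $g(x_0)\ne g(x)$, that is, $g(x+s)=g(x)$. By Lemma 2.2(i), $g$ is invariant under adding $s$. As $b$ is a period, so is $a_i$. Thus $g$ is good by Lemma 2.2(iii), which is the desired contradiction. ∎

To finish the proof of Theorem 1.3, let $e\ge b$. Suppose that $[0,Ke]$ has a good coloring $\Delta$ with $\Delta(0)=0$, but that $\mathbb Z$ has no periodic good coloring. By Lemma 4.1, $\Delta=h$ on $[0,2e]$. If $e\ge\max\{2,a_2\}$, then
$$(x_1,\ldots,x_m)=(e-a_2,1,0,\ldots,0),\qquad x_0=2e\tag{4.1}$$
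is a solution of color $0$. Otherwise $e=b=1$ and $m=2$. Then the tuples $(2,0)$ and $(1,1)$ have opposite colors and both produce $3$. Either way we have a contradiction. ∎

## 5. Proofs of Theorem 1.2 and Corollary 1.1

*Proof of Theorem 1.2.* By the translation $x\mapsto x-1$, the Rado number is at most $n+1$ exactly when $[0,n]$ has no $e$-good coloring. By Lemma 2.3, $\mathbb Z$ has no periodic $e$-good coloring, so Lemma 4.1 applies when $a=1$. We normalize all colorings by $\Delta(0)=0$.

(i) By Lemma 2.1, the Rado number equals $Ke+1$ if and only if $[0,Ke]$ has no good coloring. Put
$$U=[0,e-1]\cup\{2e\},\qquad V=[(v+1)e,(v+2)e-1].$$

Suppose that $\Delta$ is good on $[0,Ke]$. By Lemma 4.1, $U$ has color $0$ and $[e,2e-1]$ has color $1$. The tuples $(x,e,\ldots,e)$ with $x\in[e,2e-1]$ then show that $V$ has color $0$. So a tuple as in (1.4) would give a monochromatic solution. So would (4.1) if $e\ge\max\{2,a_2\}$. Hence both conditions in (i) fail.

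Conversely, suppose that both conditions fail. Since $e=1$ or $e<a_2$, we have
$$a_1u_1+\cdots+a_mu_m\ne e\quad\text{for all }u_1,\ldots,u_m\in[0,e-1].\tag{5.1}$$
Give color $0$ to $U\cup V$ and color $1$ to the rest of $[0,Ke]$.

In a solution of color $1$, all $x_i\ge e$, so $x_0\ge(v+1)e$ and hence $x_0=(v+2)e$. Then $\sum_{i=1}^m a_i(x_i-e)=e$ with no $x_i$ equal to $2e$, contrary to (5.1).

In a solution of color $0$, we have $x_0<(v+2)e$, so $x_1,\ldots,x_m\in U$. Since (1.4) fails, $x_0\notin V$. Thus $x_0=2e$, again contrary to (5.1). So the coloring is good.

(ii) Here $1\le e<b$. We have $2e\nmid b$, since otherwise $e$ would satisfy (E2). It follows that $b\ge3$ and $b\le\mu\le b+e-1$.

For the upper bound with $e\ge2$, suppose that $[0,(b+2)e+\mu]$ has a good coloring. By Lemma 4.1 it equals $h$ on $[0,e+\mu]$. Then $(\mu-b,1)$ produces $e+\mu$, and all three numbers have color $0$, a contradiction.

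If $e=1$, then $b$ is odd, and a good coloring of $[0,2b+1]$ would equal $h$ on $[0,b]$. Then $(0,2)$ and $(b,1)$ have opposite colors and both produce $2b+1$, a contradiction.

For the lower bound, put $T=e+\mu-1\le b+2e-2$. Color $[0,ve+T]$ by
$$\Delta(z)=\begin{cases}h(z)&\text{if }z\le T,\\ 1&\text{if }T<z<(v+1)e,\\ 1-h(z-ve)&\text{if }z\ge(v+1)e.\end{cases}$$
By the choice of $\mu$, we have $h=1$ on $[b+e,T]$. Hence $\Delta=1$ on $[b+e,(v+1)e-1]$. Suppose that $x+by+e=z$ is a monochromatic solution.

*Case 5.1.* The solution has color $1$.

Then $x,y\ge e$, and $z=ve+w$ with $w=x+b(y-e)\in[e,T]$. Either $w=x$ or $w\ge b+e$. In both cases $h(w)=1$, so $\Delta(z)=0$, a contradiction.

*Case 5.2.* The solution has color $0$.

If $z\le T$, then either $z=x+e$ or $z\ge b+e$, and both give $h(z)=1$. So $z=ve+w$ with $w=x+b(y-e)\in[e,T]$ and $h(w)=1$.

Suppose that $y<e$. Then $x\ge b+e$, so $x=ve+w'$ with $w'\ge e$ and $h(w')=1$. Hence $w=w'+e+by$. This gives $h(w)=0$ if $y=0$, and $w>T$ if $y\ge1$; both are impossible.

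As $[e,2e-1]$ has color $1$, we conclude that $y\ge2e$. Therefore $be\le w\le b+2e-2$, so $(b-2)(e-1)\le0$. This forces $e=1$ and $z=2b+1$.

Thus $\Delta$ is good on $[0,(b+2)e+\mu-1]$ if $e\ge2$, and on $[0,2b]$ if $e=1$. This proves (ii).

(iii) Here $e\equiv-2\pmod a$. As $a$ is odd, the involution $y\mapsto e-y$ of $\mathbb Z/a\mathbb Z$ fixes only $-1$. So there is an $a$-periodic 2-coloring $f$ of $\mathbb Z$ with $f(e-y)\ne f(y)$ for all $y\not\equiv-1\pmod a$. Put $Q=b(a-1)+e$, and color $[0,bQ+e-1]$ by
$$\Delta(z)=\begin{cases}f(z)&\text{if }z<Q,\\ 1-f(e-z)&\text{if }z\ge Q.\end{cases}$$

Let $ax+by+e=z$ be a solution in this interval. Then $y<Q$ and $z\equiv e-y\pmod a$. If $z\ge Q$, then $\Delta(z)=1-f(y)\ne\Delta(y)$. If $z<Q$, then $y\in[0,a-2]$, so $\Delta(z)=f(e-y)\ne\Delta(y)$. Hence $\Delta$ is good, and
$$R(a,b;c)>bQ+e=(a-1)b^2+(b+1)e.$$
If $c=-3a$, then $b-e=2a+1$, and
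$$bQ+e-Ke=(a-1)(2a+1)b-(a^2+a)e>0$$
because $a\ge3$ and $b>e$. So $R(a,b;c)>Ke+1$. ∎

*Proof of Corollary 1.1.* Take $a=1$ and $c=2-v$, so that $e=1$ and $Ke+1=v+3$. Condition (1.4) now says that some subset of the coefficients has sum $v/2$. If $v$ is odd, there is no such subset, and the Rado number is infinite by (E1). If $v$ is even, then $c$ is not exceptional and Theorem 1.2(i) applies. In all cases, therefore, the Rado number is $v+3$ if and only if the coefficients can be split into two groups of equal sum. In particular, the problem is in NP.

Deciding whether positive integers $n_1,\ldots,n_k$ can be split into two groups of equal sum is NP-complete [K]. Such a splitting exists if and only if one exists for $1,1,4n_1,\ldots,4n_k$, because half the sum of the latter list is odd, which forces the two $1$'s into different groups. ∎

## References

[A] H. L. Abbott, *On a conjecture of Funar concerning generalized sum-free sets*, Nieuw Arch. Wisk. (4) **9** (1991), 249–252.

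[ADT] I. Arora, S. Dwivedi and A. Tripathi, *Improved two-colour Rado numbers for linear equations with certain coefficients*, Electron. J. Combin. **32**(4) (2025), #P4.63; see also arXiv:2410.16051.

[BB] A. Beutelspacher and W. Brestovansky, *Generalized Schur numbers*, in: Combinatorial Theory, Lecture Notes in Math. 969, Springer, 1982, pp. 30–38.

[BL] S. A. Burr and S. Loo, *On Rado numbers I*, unpublished manuscript.

[DT1] S. Dwivedi and A. Tripathi, *On the two-color Rado number for $x_1+ax_2-x_3=c$*, Integers **20** (2020), #A36.

[DT2] S. Dwivedi and A. Tripathi, *On the two-color Rado number for $\sum_{i=1}^{m-2}x_i+ax_{m-1}-x_m=c$*, Integers **22** (2022), #A90.

[FW] N. J. Fine and H. S. Wilf, *Uniqueness theorems for periodic functions*, Proc. Amer. Math. Soc. **16** (1965), 109–114.

[F] L. Funar, *Generalized sum-free sets of integers*, Nieuw Arch. Wisk. (4) **8** (1990), 49–54.

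[GS] S. Guo and Z.-W. Sun, *Determination of the two-color Rado number for $a_1x_1+\cdots+a_mx_m=x_0$*, J. Combin. Theory Ser. A **115** (2008), 345–353.

[HS] B. Hopkins and D. Schaal, *On Rado numbers for $\sum_{i=1}^{m-1}a_ix_i=x_m$*, Adv. in Appl. Math. **35** (2005), 433–441.

[JS] S. Jones and D. Schaal, *Some 2-color Rado numbers*, Congr. Numer. **152** (2001), 197–199.

[K] R. M. Karp, *Reducibility among combinatorial problems*, in: Complexity of Computer Computations, Plenum, 1972, pp. 85–103.

[KS] W. Kosek and D. Schaal, *Rado numbers for the equation $\sum_{i=1}^{m-1}x_i+c=x_m$, for negative values of $c$*, Adv. in Appl. Math. **27** (2001), 805–815.

[R] R. Rado, *Studien zur Kombinatorik*, Math. Z. **36** (1933), 424–480.

[Sc] D. Schaal, *On generalized Schur numbers*, Congr. Numer. **98** (1993), 178–187.

[S] I. Schur, *Über die Kongruenz $x^m+y^m\equiv z^m\pmod p$*, Jahresber. Deutsch. Math.-Verein. **25** (1916), 114–116.

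[T] T. Thanatipanonda, *Rado numbers of regular nonhomogeneous equations*, arXiv:1908.11516 (2019).
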